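# Multi-scale Gaussian beam parametrices for the Dirichlet problem: the optimal rate, reflected rays and grazing rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berra, de Hoop and Romero built a Gaussian beam parametrix for the wave equation in a half-space that gains half a derivative, provided that grazing rays are cut off and no ray returns to the boundary. We show that first-order beams, summed against a suitable dual frame, gain a full derivative, and that in general no choice of coefficients does better. Rays may return and reflect transversally, and scalar corrections of the amplitudes raise the gain to any order. If the boundary is totally geodesic, as the no-return hypothesis implies, we also remove the cut-off: beams with time-dependent coefficients gain one derivative for every square-integrable boundary value.

## 1. Introduction

### 1.1. The parametrix

Let $P=\partial_t^2-c(x)^2\Delta$. A first-order Gaussian beam is an approximate solution of $Pu=0$ with a quadratic complex phase and an amplitude that depends only on time. It is concentrated on one ray and is computed from ordinary differential equations. We use sums of such beams to approximate the solution of

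$$
Pu=0\ \text{ in }[0,T]\times\mathbb R^d_+,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u(t,0,x_*)=h(t,x_*). \tag{1.1}
$$

Berra, de Hoop and Romero [BHR] expand $h$ in a multi-scale frame of Gaussians and attach a beam to each frame element. They replace $h$ by $\eta(y,D)h$, where $y=(t,x_*)$ and $\eta$ is a cut-off that avoids grazing directions. They also impose a *cone condition*, which prevents rays from returning to the boundary. Their main theorem is the estimate

$$
\|u-\tilde u\|_{C^0([0,T],H^1(\mathbb R^d_+))\cap C^1([0,T],L^2(\mathbb R^d_+))}\le C\|h\|_{H^{1/2}}. \tag{1.2}
$$

The exponent reflects the accuracy of a single beam, whose relative error at frequency $1/\varepsilon$ is $\sqrt\varepsilon$. We improve the rate and weaken both restrictions by three means.

*(i) A dual frame that annihilates Hermite functions.* The leading error of a beam is a combination of Hermite functions of degrees one and three. We choose coefficients that reconstruct $h$ from Gaussians, and that give exactly zero when the Gaussians are replaced by other Hermite functions of low degree. The leading errors then cancel in the sum. The redundancy of the frame does not grow with the frequency.

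*(ii) Reflected beams.* This cancellation holds for Fourier integral operators in general, so it survives caustics and transversal reflections.

*(iii) Transposition.* To include grazing rays, we obtain the coefficients by integrating $h$ against normal derivatives of beams, instead of matching each beam to a boundary packet.

### 1.2. Assumptions and results

Throughout, $d\ge2$ and $\inf c>0$. Except in Sections 2.3 and 5, $c$ is smooth with bounded derivatives of all orders.

**The rate (Theorem 4.2).** Suppose that the rays admitted by $\eta$ meet the boundary only transversally up to time $T$. No cone condition is imposed. Then a sum of first-order beams with constant coefficients satisfies

$$
\|u-\tilde u\|_{C^0([0,T],H^1(\mathbb R^d_+))\cap C^1([0,T],L^2(\mathbb R^d_+))}\le C\|h\|_{L^2}. \tag{1.3}
$$

For data with frequencies above $\xi_{\min}$, the error is at most $C\xi_{\min}^{-1}\|h\|_{H^1}$, whereas (1.2) gives $\xi_{\min}^{-1/2}$. The gain holds in every Sobolev space. If each beam is multiplied by a scalar function of time, the gain can be any integer $N$. The frame has the same scaling as that of [BHR], but its nodes and its dual are different.

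**Grazing rays (Theorem 5.3).** Suppose that $\partial_1c=0$ on the boundary. The cone condition of [BHR] implies this (Lemma 5.1). Then for every $h\in L^2$, with no cut-off and no condition on the rays, we construct $\tilde u=\sum a_\gamma(t)\Phi_\gamma$ and $\tilde v=\sum a_\gamma(t)\partial_t\Phi_\gamma$ such that

$$
\sup_{0\le t\le T}\big(\|u-\tilde u\|_{H^1(\mathbb R^d_+)}+\|u_t-\tilde v\|_{L^2(\mathbb R^d_+)}\big)\le C\|h\|_{L^2}. \tag{1.4}
$$

The coefficients are given by explicit quadratures, and three bounded derivatives of $c$ suffice. The velocity is approximated by $\tilde v$, not by $\partial_t\tilde u$.

**Optimality (Section 6).** There is a medium satisfying the cone condition in which (1.3) cannot be improved, whatever the coefficients and widths of the beams. Also, stable sums of beams with constant coefficients gain nothing on uncut data, even for $c\equiv1$. So some change of form, such as the time dependence in (1.4), is necessary.

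We do not treat grazing rays when $\partial_1c$ is not identically zero on the boundary. For such media one expects the Airy functions of [MT] to be needed.

### 1.3. Related work

Multi-scale beam parametrices for the initial value problem are due to Bao, Qian, Ying and Zhang [BQYZ]. The matching of a beam to its boundary trace comes from [KKL] and [BHR]. Sums of reflected beams in convex domains appear in [BAA], for WKB data, and in [BLQ].

Cancellation between neighbouring beams is known for *continuous* superpositions without boundary. Motamed and Runborg [MR] identified it. The rate $\varepsilon$ was proved for the Schrödinger equation by Zheng [Zh]; see also [LL]. For the wave equation with WKB data, Liu, Runborg and Tanushev [LRT] obtain the rate $\sqrt\varepsilon$ in Sobolev norms and the rate $\varepsilon$ pointwise away from caustics. They expect the latter to be optimal. Scalar corrections of all orders are known for continuous superpositions of Herman–Kluk type [LS, SR, Ro]. On a discrete frame, [CGN] approximates Fourier integral operators by sums of several Gabor multipliers.

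The frames in Section 2.2 are vector-valued Gabor frames of Hermite functions, studied by Führ [Fü] and by Gröchenig and Lyubarskii [GL]. Their use to cancel beam errors appears to be new. The action of Fourier integral operators on wavepackets goes back to [CF]. Section 5 uses three known devices: odd reflection (see [BSS]), the coefficient smoothing and Volterra correction of Smith [Sm] (see also [Wa]), and transposition [LLT].

### 1.4. Organization

Section 2 introduces the frame and the beams. Section 3 proves the cancellation for Fourier integral operators, and Section 4 applies it to (1.1). Section 5 removes the cut-off. Section 6 contains the lower bounds.

### 1.5. Notation

We write $x=(x_1,x_*)$, $\mathbb R^d_+=\{x_1>0\}$ and $D=-i\partial$. The space-time boundary $\Sigma$ is identified with $\mathbb R^d$ through $y=(t,x_*)$. The Schwartz space is $\mathcal S$, and $\|\cdot\|$ is the $L^2$ or $\ell^2$ norm. Symbols are quantized in the Kohn–Nirenberg sense unless stated otherwise. Implied constants are independent of the scale and of the data.

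At scale $j\ge1$ we put $\varepsilon=\varepsilon_j=4^{-j}$. Fix radial smooth functions with $\chi_0(\xi)+\sum_{j\ge1}\chi(\varepsilon_j\xi)=1$, where $\chi_0$ has compact support and $\chi$ is supported in $\{1/2<|\xi|<4\}$. Fix also a radial $w\in C_c^\infty(\{1/4<|\xi|<8\})$ equal to $1$ near $\operatorname{supp}\chi$.

## 2. Gaussian wavepackets and Gaussian beams

### 2.1. Bessel bounds

For $z=(q,p)\in\mathbb R^{2d}$ and a *profile* $g=g(X)$, let

$$
W_zg(x)=\varepsilon^{-d/4}e^{ip\cdot(x-q)/\varepsilon}g\big((x-q)/\sqrt\varepsilon\big).
$$

The operator $W_z$ is unitary. Direct computation gives

$$
b(x,\varepsilon D)W_z=W_z\,b(q+\sqrt\varepsilon X,\ p+\sqrt\varepsilon D), \tag{2.1}
$$

$$
i\varepsilon\partial_t\big(W_{z(t)}g\big)=W_{z(t)}\big[p\cdot\dot q+\sqrt\varepsilon(\dot q\cdot D-\dot p\cdot X)+i\varepsilon\partial_t\big]g. \tag{2.2}
$$

For $g,g'$ in a bounded subset of $\mathcal S$ and every $n$, we have

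$$
|\langle W_zg,W_{z'}g'\rangle|\lesssim(1+|z-z'|/\sqrt\varepsilon)^{-n}. \tag{2.3}
$$

**Lemma 2.1.** *Let $z$ range over a set whose points are at mutual distance $\gtrsim\sqrt\varepsilon$. Let $g_z$ be bounded in $\mathcal S$, and put $V=\sum a_zW_zg_z$.*

*(i) We have $\|V\|\lesssim\|a\|$ and, dually, $\sum|\langle f,W_zg_z\rangle|^2\lesssim\|f\|^2$.*

*(ii) Suppose that $|p|\asymp1$ on the set. There is $\theta\in C_c^\infty(\mathbb R^d\setminus0)$ such that $V-\theta(\varepsilon D)V=O(\varepsilon^\infty)\|a\|$ in every $H^s$. Hence, for all real $s,s'$,*

$$
\|V\|_{H^s}\lesssim\varepsilon^{-s}\|a\|,\qquad \|V\|_{H^s}\lesssim\varepsilon^{s'-s}\|V\|_{H^{s'}}+O(\varepsilon^\infty)\|a\|.
$$

*Proof.* Part (i) follows from (2.3) and Schur's test. For (ii), take $\theta=1$ near an annulus containing all $p$. By (2.1), $\langle D\rangle^s(1-\theta(\varepsilon D))$ acts on each profile as a Fourier multiplier. This multiplier vanishes on a ball of radius $\asymp\varepsilon^{-1/2}$, and its derivatives are polynomially bounded in the frequency and in $1/\varepsilon$. The new profiles are therefore $O(\varepsilon^\infty)$ in $\mathcal S$, and (i) applies. ∎

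We sum over scales with the following fact. If $\|e_j\|_{H^s}\le4^{js}m_j$ for $s_0\le s\le s_1$, then

$$
\Big\|\sum_je_j\Big\|_{H^s}^2\lesssim\sum_j4^{2js}m_j^2\qquad(s_0<s<s_1). \tag{2.4}
$$

Indeed, for $j\le k$ and small $\delta>0$,

$$
|\langle e_j,e_k\rangle_{H^s}|\le\|e_j\|_{H^{s+\delta}}\|e_k\|_{H^{s-\delta}}\le4^{-\delta(k-j)}4^{(j+k)s}m_jm_k.
$$

### 2.2. Construction of the frame

Let $\varphi_\alpha$ be the orthonormal Hermite functions, with $\varphi=\varphi_0=\pi^{-d/4}e^{-|X|^2/2}$.

**Theorem 2.2.** *For every $L\ge0$ there are $\ell>0$ and $\psi\in\mathcal S$, even in $X_1$, with the following property. Put $Z_j=\ell\sqrt{\varepsilon_j}\,\mathbb Z^{2d}$ and $f_z=\langle f,W_z\psi\rangle$. Then*

$$
\sum_{z\in Z_j}f_z\,W_z\varphi_\alpha=\delta_{\alpha0}\,f\qquad(f\in L^2,\ |\alpha|\le L). \tag{2.5}
$$

*Proof.* By dilation we may take $\varepsilon=1$. Let $\Lambda=(2\pi/\ell)\mathbb Z^{2d}$. The Gram matrix of $\{W_\nu\varphi_\alpha:\nu\in\Lambda,\ |\alpha|\le L\}$ has the form $I+E$. The entries of $E$ vanish for $\nu=\nu'$, and are otherwise bounded by $C_Le^{-|\nu-\nu'|^2/8}$.

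For small $\ell$, the row and column sums of $E$, weighted by $e^{|\nu-\nu'|}$, are below $1/2$. By the Neumann series, $(I+E)^{-1}$ has exponentially decaying entries. One of its columns gives a combination $\psi\in\mathcal S$ of the functions $W_\nu\varphi_\alpha$ such that

$$
\langle W_\nu\varphi_\alpha,\psi\rangle=(\ell^2/2\pi)^d\,\delta_{\nu0}\delta_{\alpha0}.
$$

These conditions are invariant under $X_1\mapsto-X_1$, so we may replace $\psi$ by its even part.

Janssen's representation [Gr, Ch. 7] states that, for $f,g,\psi\in\mathcal S$,

$$
\sum_{z\in\ell\mathbb Z^{2d}}\langle f,W_z\psi\rangle W_zg=(2\pi/\ell^2)^d\sum_{\nu\in\Lambda}\langle g,W_\nu\psi\rangle W_\nu f.
$$

Take $g=\varphi_\alpha$. Since $W_\nu^*$ is a unimodular multiple of $W_{-\nu}$, this gives (2.5) on $\mathcal S$. Lemma 2.1 extends it to $L^2$. ∎

The cancellation is stable under slowly varying weights.

**Lemma 2.3.** *If $b$ is bounded and Lipschitz on $\mathbb R^{2d}$ and $1\le|\alpha|\le L$, then*

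$$
\Big\|\sum_{z\in Z_j}b(z)f_zW_z\varphi_\alpha\Big\|\lesssim\sqrt\varepsilon\,\operatorname{Lip}(b)\,\|f\|.
$$

*Proof.* Call the sum $V$. When testing $V$ against $W_{z'}\varphi$, (2.5) lets us replace $b(z)$ by $b(z)-b(z')$. By (2.3),

$$
|\langle V,W_{z'}\varphi\rangle|\lesssim\sqrt\varepsilon\,\operatorname{Lip}(b)\sum_z|f_z|(1+|z-z'|/\sqrt\varepsilon)^{-2d-1}.
$$

Now use $\|V\|^2=(2\pi\varepsilon)^{-d}\int|\langle V,W_{z'}\varphi\rangle|^2dz'$ and Schur's test. ∎

### 2.3. Gaussian beams

Here $c\in W^{3,\infty}(\mathbb R^d)$ suffices. Let $z(t)=(q(t),p(t))$ be a *ray*, that is, a Hamiltonian trajectory of $H=\pm c(q)|p|$. Put

$$
H_0=H(z(t)),\qquad H_1=\partial_qH\cdot X+\partial_pH\cdot D.
$$

The number $H_0$ is constant in time and equals $p\cdot\dot q$. By (2.1) and (2.2), $\varepsilon^2PW_{z(t)}g=W_{z(t)}(\mathcal L-\mathcal D^2)g$, where

$$
\mathcal L=c^2(q+\sqrt\varepsilon X)\,|p+\sqrt\varepsilon D|^2,\qquad \mathcal D=H_0+\sqrt\varepsilon H_1+i\varepsilon\partial_t.
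$$

Let $\sum\varepsilon^{k/2}\mathcal L_k$ be the Taylor expansion of $\mathcal L$, taken as far as the regularity of $c$ permits. Then $\mathcal L_0=H_0^2$ and $\mathcal L_1=2H_0H_1$. With $Q=(\mathcal L_2-H_1^2)/(2H_0)$, we obtain

$$
\mathcal L-\mathcal D^2=2\varepsilon H_0(Q-i\partial_t)+\varepsilon^{3/2}(\mathcal L_3-i\dot H_1-2iH_1\partial_t)+\varepsilon^2(\mathcal L_4+\partial_t^2)+\cdots. \tag{2.6}
$$

The operator $Q$ is the Weyl quantization of the quadratic form $\frac12H''(z(t))$, plus $i\frac{d}{dt}\log c(q(t))$. Thus the solution operator $\mu(t)$ of $i\partial_tg=Qg$ is $c(q(t))/c(q(0))$ times a metaplectic operator covering the linearized flow.

We use three standard properties of metaplectic operators [Fo, Ch. 4]. They preserve $\mathcal S$. They map Gaussians to Gaussians. Conjugation by one of them composes Weyl symbols with the corresponding symplectic matrix.

A *first-order beam* is a function $W_{z(t)}g(t)$, where $g$ is a Gaussian solution of $i\partial_tg=Qg$. Explicitly,

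$$
g=A(t)e^{\frac i2M(t)X\cdot X},\qquad M=\Pi Y^{-1},\qquad A(t)=A(0)\frac{c(q(t))}{c(q(0))}(\det Y)^{-1/2}. \tag{2.7}
$$

Here $M(0)$ is symmetric with $\operatorname{Im}M(0)>0$, and $(Y,\Pi)$ solves the linearized Hamilton equations with initial value $(I,M(0))$. The functions $M$ and $A$ solve the Riccati and transport equations, so these are the beams of [BHR].

## 3. Operating on the frame expansion

### 3.1. Fourier integral operators acting on a packet

Let $\mathcal V\subset\mathbb R^d\times(\mathbb R^d\setminus0)$ be open. Let $\kappa_t$ be a smooth family of embeddings of $\mathcal V$ into $\mathbb R^d\times(\mathbb R^d\setminus0)$, with $t$ in a compact interval.

**Definition 3.1.** A family of operators $F(t)$ is *expandable* over $\kappa_t$ if

$$
W_{\kappa_tz}^{-1}F(t)W_z\sim\mu_{t,z}\sum_{k\ge0}\varepsilon^{k/2}B_k(t,z),\qquad B_0=I. \tag{3.1}
$$

Here $\mu_{t,z}$ is a nonzero multiple of a metaplectic operator, and $B_k$ is a polynomial in $(X,D)$ of degree at most $3k$ and of the parity of $k$. Both are smooth in $(t,z)$ and independent of $\varepsilon$. The remainder after $n$ terms, and each of its $(t,z)$-derivatives, must be $O(\varepsilon^{n/2})$ on bounded subsets of $\mathcal S$, locally uniformly in $z$.

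The terms in (3.1) are unique, so the property is local in $t$.

Call an operator *elementary* if it has the form

$$
Ff(x)=(2\pi)^{-d}\int e^{i\phi(x,\xi)}\sigma(x,\xi)\hat f(\xi)\,d\xi,
$$

with the following properties. The phase $\phi$ is real and homogeneous of degree one in $\xi$. The amplitude $\sigma$ is a classical symbol of order zero, compactly supported in $x$ and vanishing near $\xi=0$. Near $\operatorname{supp}\sigma$, we have $\det\phi_{x\xi}\ne0$ and $|\phi_\xi(x,\xi)-\phi_\xi(x',\xi)|\gtrsim|x-x'|$. Both $\phi$ and $\sigma$ may depend smoothly on $t$. The associated map is $\kappa(\phi_\xi,\xi)=(x,\phi_x)$.

**Lemma 3.2.** *A product of elementary operators is expandable wherever its factors are elliptic.*

*Proof.* Metaplectic conjugation preserves degree and parity, so products of expandable families are expandable. It remains to consider one factor.

Let $\kappa(q,p)=(q',p')$. Substituting $x=q'+\sqrt\varepsilon X$ and $\xi=(p+\sqrt\varepsilon\,\Xi)/\varepsilon$ gives

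$$
W_{\kappa z}^{-1}FW_zg(X)=(2\pi)^{-d}\int e^{i\Theta}\,\sigma\big(q'+\sqrt\varepsilon X,(p+\sqrt\varepsilon\,\Xi)/\varepsilon\big)\,\hat g(\Xi)\,d\Xi,
$$

$$
\Theta=\varepsilon^{-1}\big[\phi(q'+\sqrt\varepsilon X,p+\sqrt\varepsilon\,\Xi)-q\cdot(p+\sqrt\varepsilon\,\Xi)-\sqrt\varepsilon\,p'\cdot X\big].
$$

By Euler's identity, $\phi(q',p)=q\cdot p$. Hence the constant and linear Taylor terms cancel, and $\Theta\sim\sum_{k\ge0}\varepsilon^{k/2}\phi_{k+2}(X,\Xi)$, with $\phi_k$ homogeneous of degree $k$.

Put $r=\varepsilon^{-1/12}$. On the support of the amplitude, $|X|\lesssim\varepsilon^{-1/2}$. So the decay of $\hat g$ allows us to insert a smooth cut-off to $|\Xi|\le r$, with an error $O(\varepsilon^\infty)$ in $\mathcal S$. In this region $|\partial_\Xi\Theta|\ge C^{-1}|X|-C|\Xi|$, and the higher $\Xi$-derivatives of $\Theta$ are bounded. Integration by parts shows that the region $|X|\ge C'r$ also contributes $O(\varepsilon^\infty)$.

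In the remaining region, expand $e^{i(\Theta-\phi_2)}\sigma$ in powers of $\sqrt\varepsilon$. The $k$-th coefficient is a polynomial in $(X,\Xi)$ of degree at most $3k$ and of the parity of $k$. The remainder after $n$ terms is $O(\varepsilon^{n/2}r^{3n})=O(\varepsilon^{n/4})$. Each weight and each derivative in $(X,t,z)$ costs a fixed power of $r$.

The operator with phase $\phi_2$ and constant nonzero amplitude is a multiple $\mu$ of a metaplectic operator, because $\det\phi_{x\xi}\neq0$. Inserting a polynomial in the integral gives $\mu B$, where $B$ has the same degree and parity. These operators preserve $\mathcal S$, so the cut-offs can be removed from each term. Taking $n$ sufficiently large gives (3.1) to any prescribed order. ∎

### 3.2. Diagonal approximation to any order

**Theorem 3.3.** *Let $N\ge1$, and take the frame of Theorem 2.2 with $L=6N-3$. Let $F(t)$ be expandable on $\mathcal V$, and assume that each $\partial_t^kF(t)$ is uniformly bounded $H^{s+k}\to H^s$ for all $s$. Let $b$ range over a bounded subset of $C^\infty$, with supports in a fixed compact subset of $\mathcal V$.*

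*There are linear differential expressions $b_1(t,z),\dots,b_{N-1}(t,z)$ in $b$ such that*

$$
e(t)=F(t)\,b(x,\varepsilon D)f-\sum_{z\in Z_j}\big(b+\varepsilon b_1+\dots+\varepsilon^{N-1}b_{N-1}\big)(t,z)\;f_z\,W_{\kappa_tz}\mu_{t,z}\varphi
$$

*satisfies*

$$
\|\partial_t^ke(t)\|_{H^s}\lesssim\varepsilon^{N-k-s}\|f\|\qquad(k\ge0,\ s\in\mathbb R). \tag{3.2}
$$

*Proof.* Call a function *admissible* if it satisfies (3.2). In this proof we let $b$ depend smoothly on $t$, and we put

$$
S_\alpha(b)=\sum_zb(t,z)f_zW_{\kappa_tz}\mu_{t,z}\varphi_\alpha.
$$

For $z$ in a compact subset of $\mathcal V$, the points $\kappa_tz$ are separated as in Lemma 2.1. That lemma and (2.2) show that a sum $\varepsilon^N\sum f_zW_{\kappa_tz}g_z(t)$ over such $z$ is admissible, provided that the profiles and their time derivatives are bounded in $\mathcal S$. In particular, $\varepsilon^{k/2}S_\alpha(b)$ is admissible for $k\ge2N$.

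**Step 1: a family of identities.** Apply $F(t)b(x,\varepsilon D)$ to (2.5). For $z$ at a fixed positive distance from $\operatorname{supp}b$, the function $b(x,\varepsilon D)W_z\varphi_\alpha$ is $O((\varepsilon/\langle z\rangle)^\infty)$ in $\mathcal S$. These terms have an admissible sum.

For the other $z$, expand $b$ in (2.1) by Taylor's formula, and then use (3.1). A polynomial in $(X,D)$ of degree $n$ raises the degree of a Hermite function by at most $n$. Thus, for $|\alpha|\le L$ and modulo admissible terms,

$$
\delta_{\alpha0}F(t)b(x,\varepsilon D)f=S_\alpha(b)+\sum_{k=1}^{2N-1}\varepsilon^{k/2}\sum_\beta S_\beta(b_{k\beta}). \tag{3.3}
$$

Here $|\beta|\le|\alpha|+3k$ and $|\beta|\equiv|\alpha|+k\pmod2$. Each $b_{k\beta}$ is a linear differential expression in $b$, so its support lies in that of $b$.

**Step 2: elimination.** Start from (3.3) with $\alpha=0$. Every term on the right has the form

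$$
\varepsilon^{k/2}S_\beta(b'),\qquad|\beta|\le3k,\qquad|\beta|\equiv k\pmod2.
$$

Suppose that $k\le2N-1$ and $\beta\ne0$. Then $|\beta|\le L$, so (3.3) applies to $(\beta,b')$, and its left side is zero. It replaces the term by terms of the same form with larger $k$.

After finitely many replacements, only admissible terms and terms with $\beta=0$ remain. For the latter, $k$ is even. The only term with $k=0$ is $S_0(b)$. This proves the theorem. ∎

## 4. The Dirichlet problem on the half-space

### 4.1. Setting and assumptions

A boundary covector $z=(y,\zeta)$, with $\zeta=(\tau,\xi_*)$, is *hyperbolic* if $|\tau|>c(0,x_*)|\xi_*|$. It determines a unique ray that leaves $(0,x_*)$ at time $t$ with $H=-\tau$, $p_*=\xi_*$ and $\dot q_1>0$. At each transversal return to the boundary, we continue the ray by changing the sign of $p_1$.

Call $z$ *transversal* if $0<t<T$ and, up to and including time $T$, this broken ray meets the boundary finitely often and always transversally. The transversal covectors form an open cone.

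**Assumption (T).** The symbol $\eta\in S^0_{1,0}$ is supported over a compact subset of $(0,T)\times\mathbb R^{d-1}$. For $|\zeta|\ge1$, it is supported in a closed cone $K$ of transversal covectors, lying over that compact set.

The hypotheses of [BHR] imply (T), with no reflections at all.

### 4.2. Packet-beam matching

Suppose that the ray of a beam crosses $\Sigma$ transversally at $y_0=(t_0,q_*(t_0))$. The second-order Taylor polynomial of its phase on $\Sigma$ is

$$
\zeta\cdot(y-y_0)+\tfrac12\widetilde M(y-y_0)\cdot(y-y_0),\qquad\zeta=(-H,p_*),\qquad\widetilde M=J^{\mathsf T}M(t_0)J+B.
$$

Here $J$ is the Jacobian at $y_0$ of $y\mapsto(0,x_*)-q(t)$, and $B$ is a real symmetric matrix that depends only on the ray. We call $W_{(y_0,\zeta)}\big(A(t_0)e^{\frac i2\widetilde MX\cdot X}\big)$ the *trace packet* of the beam.

Since $\dot q_1(t_0)\ne0$, the matrix $J$ is invertible. Therefore, on a given ray, each Gaussian packet at $(y_0,\zeta)$ is the trace packet of exactly one beam.

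By compactness, the rays from $K$ remain transversal up to some $T'>T$. For $z\in K$, let $t_0<t_1<\cdots$ be the boundary times of its ray up to $T'$. Continue each segment as an unreflected ray in $\mathbb R^d$, and define beams on these rays as follows.

- The beam $\Phi_{z,0}$ has trace packet $W_z\varphi$ at time $t_0$.
- At time $t_k$, the trace packet of $\Phi_{z,k}$ is the negative of that of $\Phi_{z,k-1}$.

Fix a small $\delta>0$, with $3\delta<T'-T$ and $3\delta<t_0$ on $K$. We also require that each continued segment satisfy $q_1(t)\le-C^{-1}|t-t_k|$ on $[t_k-3\delta,t_k]$, and likewise after $t_{k+1}$.

Let $\vartheta_{z,k}(t)$ equal $1$ on $[t_k-\delta,t_{k+1}+\delta]$ and vanish outside $[t_k-2\delta,t_{k+1}+2\delta]$, with uniformly bounded derivatives. For the last segment, take $t_{k+1}=\infty$. These switches act only while the centre of the beam is outside the half-space.

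### 4.3. Geometrical optics

We use the classical parametrix for transversal reflection [Ch], [Ta, Ch. IX], in the following form.

**Proposition 4.1.** *Let $z^0$ be transversal, with boundary times $t_0<\dots<t_n\le T$. For small $\delta$, there are a conic neighbourhood $\mathcal V$ of $z^0$ and operators $F_0(t),\dots,F_n(t)$ with the properties below. The operator $F_k(t)$ is defined for $t_k-3\delta\le t\le t_{k+1}+3\delta$, and up to time $T$ if $k=n$.*

*(a) Locally in $t$ and modulo smoothing operators, $F_k(t)$ is a product of elementary operators, elliptic along the rays from $\mathcal V$. Its canonical map sends $z$ to the point reached at time $t$ by the $k$-th continued segment.*

*(b) Let $h$ be microlocalized to a closed subcone of $\mathcal V$, and put $v_k=F_k(t)h$. Modulo smoothing operators, $Pv_k=0$, $v_0|_\Sigma=h$ near $t_0$, and $v_k|_\Sigma=-v_{k-1}|_\Sigma$ near $t_k$.*

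*(c) For such $h$, vanishing near $t=0$, the solution of (1.1) is $\sum_k\vartheta_{z^0,k}(t)v_k$, modulo a smoothing operator.*

The factors in (a) are of three kinds. Near a boundary time, one solves the eikonal equation with $\phi|_\Sigma=y\cdot\zeta$. One continues with short-time Lax parametrices. At the next boundary time, one restricts the last factor to $\Sigma$. Transversality makes the mixed Hessians of the first and third kinds nondegenerate. Part (c) follows from (b) and the energy estimates.

### 4.4. Parametrix estimates

Fix $N\ge1$ and the frame with $L=6N-3$. For $z=(y,\zeta)\in Z_j$, put

$$
h_{j,z}=\langle\chi(\varepsilon_jD)h,W_z\psi\rangle,\qquad\eta_j(z)=\eta(y,\zeta/\varepsilon_j)\,w(\zeta).
$$

Our parametrix has the form

$$
\tilde u(t,x)=\sum_{j\ge1}\ \sum_{z\in Z_j\cap\operatorname{supp}\eta_j}h_{j,z}\sum_k\eta_{j,z,k}(t)\,\vartheta_{z,k}(t)\,\Phi_{z,k}(t,x). \tag{4.1}
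$$

**Theorem 4.2.** *Assume (T), and let $u$ solve (1.1) with boundary value $\eta(y,D)h$. There are scalar factors $\eta_{j,z,k}(t)=\eta_j(z)+O(4^{-j})$, independent of $h$, such that for every $s\in\mathbb R$,*

$$
\sup_{0\le t\le T}\Big(\|u-\tilde u\|_{H^s(\mathbb R^d_+)}+\|\partial_t(u-\tilde u)\|_{H^{s-1}(\mathbb R^d_+)}\Big)\le C\|h\|_{H^{s-N}(\mathbb R^d)}.
$$

*For $N=1$, the factors are the constants $\eta_j(z)$.*

The case $N=s=1$ is (1.3). Under the cone condition there is one segment and the switch may be omitted, since the centre stays outside the half-space before $t_0$. The parametrix is then simply $\sum\eta_j(z)h_{j,z}\Phi_{z,0}$.

*Proof.* By density, take $h\in\mathcal S$.

**Step 1: localization.** Everything is linear in $\eta$. By a finite conic partition of unity, we may assume that $K$ lies in a neighbourhood $\mathcal V$ from Proposition 4.1. We may also assume that the boundary times $t_0,\dots,t_n$ vary by less than $\delta/2$ on $\mathcal V$.

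Put $h_j=\chi(\varepsilon_jD)h$. The operator $\eta(y,D)\chi_0(D)$ is smoothing, and $\eta(y,D)h_j=\eta_j(y,\varepsilon_jD)h_j$. Hence, up to a smoothing operator,

$$
u=\sum_{k=0}^n\vartheta_{z^0,k}(t)\sum_{j\ge1}F_k(t)\,\eta_j(y,\varepsilon_jD)h_j. \tag{4.2}
$$

**Step 2: identification of the beams.** By Lemma 3.2, each $F_k$ is expandable. For $z\in\mathcal V$, write

$$
v_k=F_k(t)W_z\varphi\sim W_{\kappa_tz}(g_0+\sqrt\varepsilon g_1+\cdots),\qquad g_0=\mu_{t,z}\varphi.
$$

By Proposition 4.1(b), $Pv_k=O(\varepsilon^\infty)$. The term of order $\varepsilon$ in (2.6) then gives $i\partial_tg_0=Qg_0$. Since $g_0$ is Gaussian, $W_{\kappa_tz}g_0$ is a first-order beam.

At a crossing $(y',\zeta')$, the rescaled trace $W_{(y',\zeta')}^{-1}(v_k|_\Sigma)$ converges pointwise, as $\varepsilon\to0$, to the profile of the trace packet of this beam. The boundary identities in Proposition 4.1(b) therefore give the matching conditions of Section 4.2. By uniqueness, $W_{\kappa_tz}\mu_{t,z}\varphi=\Phi_{z,k}$.

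**Step 3: summation.** The symbols $\eta_j$ are bounded in $C^\infty$ and supported in a fixed compact subset of $\mathcal V$. Apply Theorem 3.3 to each term of (4.2), and let $\eta_{j,z,k}$ be the resulting factor. The error $e_j$ at scale $j$ satisfies, for all real $s$,

$$
\|e_j\|_{H^s}+\|\partial_te_j\|_{H^{s-1}}\lesssim4^{j(s-N)}\|h_j\|.
$$

By (2.4), the total error is bounded by $C\|h\|_{H^{s-N}}$.

It remains to replace $\vartheta_{z^0,k}$ by $\vartheta_{z,k}$, and to add the segments with $k>n$, to which we give the factor $\eta_j(z)$. Those segments begin a fixed time after $T$. For $t\le T$, both changes affect only beams whose centres lie a fixed distance outside $\mathbb R^d_+$. There are $O(\varepsilon^{-d})$ such beams at each scale. Each is $O(\varepsilon^\infty)$ in every $H^s(\mathbb R^d_+)$, together with its time derivative. ∎

## 5. Grazing rays

### 5.1. Assumptions on the velocity

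The cone condition of [BHR] concerns times $t_0$ in a fixed subinterval of $(0,T)$. It requires that, for every $\epsilon\in(0,1]$, the unreflected rays with $q_1(t_0)=0$ and $|p_1(t_0)|\ge\epsilon|p(t_0)|$ satisfy $|q_1(t)|\ge C_\epsilon|t-t_0|$ on $[-T,T]$, with $C_\epsilon>0$.

**Lemma 5.1.** *The cone condition implies $\partial_1c(0,x_*)=0$ for all $x_*$.*

*Proof.* Since $\dot q=c^2p/H$, we have $\ddot q_1=-c\,\partial_1c+O(|\dot q_1|)$. Suppose that $\partial_1c(0,x_*)\ne0$. Launch a ray from $(0,x_*)$ with $\dot q_1=\epsilon\operatorname{sgn}\partial_1c(0,x_*)$. For small $\epsilon$, it returns to $x_1=0$ after a time $O(\epsilon)$, which contradicts the condition. ∎

If the cone condition is imposed only for the angles admitted by a fixed cut-off, Lemma 5.1 does not apply. That situation is covered by Theorem 4.2.

From now on we assume only the following, with $m=3$ or $m=4$.

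**Assumption (G$_m$).** The even extension $c(|x_1|,x_*)$ belongs to $W^{m,\infty}(\mathbb R^d)$.

For smooth $c$, (G$_3$) says that $\partial_1c=0$ on the boundary. This means that the boundary is totally geodesic for the metric $c^{-2}dx^2$. Assumption (G$_4$) requires also that $\partial_1^3c=0$ there. In this section, $c$ denotes the even extension.

For $0\le s\le1$, let $\mathcal H^s$ be the space of pairs $g=(g_0,g_1)\in H^s\times H^{s-1}$ that are odd in $x_1$. The wave group $U(t)$ on these pairs solves the homogeneous Dirichlet problem. It preserves the bilinear form

$$
\omega(f,g)=\tfrac12\int c^{-2}(f_1g_0-f_0g_1)\,dx,
$$

which identifies $\mathcal H^{1-s}$ with the dual of $\mathcal H^s$. By the energy estimate, duality and interpolation, $U(t)$ is bounded on each $\mathcal H^s$. We write $B^\dagger$ for the transpose with respect to $\omega$, so that $U(t)^\dagger=U(-t)$.

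Let $\mathcal Ng=\partial_1g_0|_{x_1=0}$. Multiplying the equation by the $x_1$-derivative of the solution and integrating gives the trace estimate [LLT]

$$
\|\mathcal NU(\cdot)g\|_{L^2([0,T]\times\mathbb R^{d-1})}\lesssim\|g\|_{\mathcal H^1}. \tag{5.1}
$$

By Green's formula, the solution of (1.1), extended oddly, is $(u,u_t)=U(t)f(t)$, where

$$
\omega(f(t),g)=\int_0^t\!\!\int h(t',x_*)\,\mathcal NU(t')g\;dx_*\,dt'\qquad(g\in\mathcal H^1). \tag{5.2}
$$

For $h\in L^2$, this is the definition of the solution by transposition, and $\|f(t)\|_{\mathcal H^0}\lesssim\|h\|$. For compatible $h\in H^1$, it gives the usual energy solution [LLT].

### 5.2. The initial value problem

Take the frame with $L=3$. Let $\Phi^\pm_z$ be the beam of mode $\pm$ with $\Phi_z^\pm(0)=W_z\varphi$. For a pair $g$, put

$$
f_j^\pm=\tfrac12\chi(\varepsilon_jD)\big(g_0\pm i|D|^{-1}c^{-1}g_1\big),\qquad V_j^\pm(t)=\sum_{z\in Z_j}w(p)\,(f_j^\pm)_z\,\Phi_z^\pm(t),
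$$

$$
G(t)g=\sum_{j,\pm}\big(V_j^\pm,\partial_tV_j^\pm\big)(t),\qquad R(t)g=\Big(0,\sum_{j,\pm}PV_j^\pm(t)\Big).
$$

The construction commutes with reflection in $x_1$, so it preserves odd pairs.

**Proposition 5.2.** *The following operators are bounded, uniformly for $0\le t\le T$:*

*(i) $G(0)-I:\mathcal H^0\to\mathcal H^1$;*

*(ii) $R(t):\mathcal H^s\to\mathcal H^{s+1/2}$, for $s=0$ and $s=1/2$;*

*(iii) $R(t):\mathcal H^0\to\mathcal H^1$, if (G$_4$) holds.*

*Proof.* On $|p|\asymp1$, the Hamiltonian flow is uniformly bi-Lipschitz. The profiles $\mu(t)\varphi_\alpha$ are bounded in $\mathcal S$. Hence Lemma 2.1 applies at each time to the functions $\Phi^\alpha_z=W_{z(t)}\mu(t)\varphi_\alpha$. We fix a scale and a mode, and write $f=f_j^\pm$.

**Step 1: smoothing the coefficient.** Choose $\rho\in C_c^\infty$ with integral one and vanishing moments of orders $1,2,3$. Let $\rho_{\sqrt\varepsilon}$ be its dilate of width $\sqrt\varepsilon$ and integral one. For $n=3$, or $n=4$ under (G$_4$), put $e=c^2-\rho_{\sqrt\varepsilon}*c^2$. Convolution with $\rho$ reproduces cubic polynomials, so

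$$
c^2(q+\sqrt\varepsilon X)=\sum_{|\beta|<n}\frac{\varepsilon^{|\beta|/2}}{\beta!}\partial^\beta(c^2)(q)X^\beta+\varepsilon^{n/2}r_q(X)+e(q+\sqrt\varepsilon X). \tag{5.3}
$$

Every derivative of $r_q$ is $O(\langle X\rangle^n)$, and $|\partial^\beta e|\lesssim\varepsilon^{(n-|\beta|)/2}$ for $|\beta|\le2$. The function $e$ does not depend on $q$. The same decomposition holds for $c$.

**Step 2: the residual.** Let $V=\sum a_z\Phi_z^\alpha$, with $|p|\asymp1$. By (2.6) and (5.3),

$$
PV=-e\,\Delta V+\sum a_zW_{z(t)}r_z(t). \tag{5.4}
$$

For $n=3$, the profiles $r_z$ are $O(\varepsilon^{-1/2})$ in $\mathcal S$. Here we use that $\dot Q$ has bounded coefficients. For $n=4$,

$$
r_z=\varepsilon^{-1/2}\mathcal R\,\mu(t)\varphi_\alpha+O(1),\qquad\mathcal R=\mathcal L_3-i\dot H_1-2H_1Q. \tag{5.5}
$$

The first term of (5.4) satisfies

$$
\|e\,\Delta V\|_{H^s}\lesssim\varepsilon^{n/2-2-s}\|a\|\qquad(|s|\le1).
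$$

For $s=1$, this follows from Leibniz's rule and Lemma 2.1. For $s=-1$, use

$$
e\,\Delta V=\operatorname{div}(e\nabla V-V\nabla e)+V\Delta e.
$$

The other values of $s$ follow by interpolation. Taking $n=3$, we obtain

$$
\|PV\|_{H^s}\lesssim\varepsilon^{-1/2-s}\|a\|\qquad(|s|\le1). \tag{5.6}
$$

Summing with (2.4), at $s=-1/2$ and $s=0$, proves (ii).

**Step 3: cancellation.** Assume (G$_4$) and take $n=4$. The operator $\mathcal R$ is an odd polynomial in $(X,D)$ of degree at most three. So is $\mu(t)^{-1}\mathcal R\mu(t)$. The coefficients of the latter involve the linearized flow and at most three derivatives of $c$, so they are bounded and Lipschitz in $z$. Thus

$$
\mathcal R\mu(t)\varphi=\sum_{|\alpha|\in\{1,3\}}b_\alpha(t,z)\,\mu(t)\varphi_\alpha,
$$

with $b_\alpha$ bounded and Lipschitz in $z$.

Freeze a time $t'$ and consider

$$
V(t)=\sum_zw(p)\,b_\alpha(t',z)f_z\,\Phi_z^\alpha(t).
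$$

By Lemma 2.3, $\|V(0)\|\lesssim\sqrt\varepsilon\|f\|$. By (2.2), and Lemma 2.3 with the weight $wb_\alpha H$, we also have $\|\varepsilon\partial_tV(0)\|\lesssim\sqrt\varepsilon\|f\|$. Lemma 2.1(ii) and (5.6) therefore give

$$
\|V(0)\|_{H^1}+\|\partial_tV(0)\|+\sup_t\|PV(t)\|\lesssim\varepsilon^{-1/2}\|f\|.
$$

The energy estimate on $\mathbb R^d$ yields $\|V(t')\|_{H^1}\lesssim\varepsilon^{-1/2}\|f\|$. By Lemma 2.1(ii),

$$
\|V(t')\|_{H^s}\lesssim\varepsilon^{1/2-s}\|f\|\qquad\text{for all }s.
$$

Inserting this into (5.4) and (5.5), we find $\|PV_j^\pm(t')\|_{H^s}\lesssim\varepsilon^{-s}\|f\|$ for $|s|\le1$. Now (2.4) proves (iii).

**Step 4: initial values.** Where $w(p)\ne1$, the profile of $\chi(\varepsilon D)W_z\psi$ is $O(\varepsilon^\infty)$ in $\mathcal S$, by (2.1). Hence (2.5) and Lemma 2.1 give $V_j^\pm(0)=f+O(\varepsilon^\infty)\|f\|$ in every $H^s$.

Next, (2.2) gives

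$$
i\varepsilon\partial_t\Phi_z^\pm(0)=W_z\big[(H_0+\sqrt\varepsilon H_1)\varphi+O(\varepsilon)\big].
$$

Take $\theta$ as in Lemma 2.1. By (2.1) and the version of (5.3) for $c$, the function $\pm c\,|\varepsilon D|\theta(\varepsilon D)W_z\varphi$ has the same expansion, apart from the term in which $c$ is replaced by $c-\rho_{\sqrt\varepsilon}*c=O(\varepsilon^{3/2})$. Consequently, $\partial_tV_j^\pm(0)\pm ic|D|f$ is a sum of packets with bounded profiles and coefficients $w(p)f_z$, plus an error of $L^2$ norm $O(\sqrt\varepsilon)\|f\|$. Summed over $j$, these terms are bounded in $L^2$ by $C\|g\|_{\mathcal H^0}$.

Finally,

$$
\sum_{j,\pm}f_j^\pm=(1-\chi_0(D))g_0,\qquad\sum_{j,\pm}\mp ic|D|f_j^\pm=c\,(1-\chi_0(D))\,c^{-1}g_1.
$$

The terms containing $\chi_0$ map $\mathcal H^0$ to $\mathcal H^1$. This proves (i). ∎

### 5.3. The parametrix without cut-off

Define

$$
\mathcal G(t)=\begin{cases}G(t)&\text{under (G}_4),\\[2pt] G(t)\Big(I-\displaystyle\int_0^tG(t')^\dagger R(t')\,dt'\Big)&\text{under (G}_3).\end{cases}
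$$

Only beams enter this definition. We now replace $U$ by $\mathcal G$ in (5.2):

$$
\omega(\tilde f(t),g)=\int_0^t\!\!\int h\;\mathcal N\mathcal G(t')g\;dx_*\,dt',\qquad(\tilde u,\tilde v)(t)=\mathcal G(t)\tilde f(t). \tag{5.7}
$$

With $\gamma=(j,z,\pm)$, this has the form $\tilde u=\sum a_\gamma(t)\Phi_\gamma$ and $\tilde v=\sum a_\gamma(t)\partial_t\Phi_\gamma$. Under (G$_4$), the sequence $a(t)$ is a fixed linear image of the sequence $\int_0^t\!\int h\,\partial_1\Phi_\gamma$. In particular, it is constant while $h$ vanishes.

**Theorem 5.3.** *Assume (G$_3$) or (G$_4$). For every $h\in L^2([0,T]\times\mathbb R^{d-1})$, formula (5.7) is well defined, and the solution $u$ of (1.1) satisfies*

$$
\sup_{0\le t\le T}\Big(\|u-\tilde u\|_{H^1(\mathbb R^d_+)}+\|u_t-\tilde v\|_{L^2(\mathbb R^d_+)}\Big)\le C\|h\|_{L^2}.
$$

*Moreover, $(u-\tilde u)(t)\in H^1_0(\mathbb R^d_+)$ for every $t$.*

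*Proof.* **Step 1: comparison of the propagators.** We claim that

$$
\mathcal G(t)=U(t)(I+\mathcal E(t)),\qquad\mathcal E(0),\ \dot{\mathcal E}(t):\mathcal H^0\to\mathcal H^1\ \text{ uniformly bounded}. \tag{5.8}
$$

By Duhamel's formula, $G(t)=U(t)(I+E(t))$, where $E(0)=G(0)-I$ and $\dot E(t)=U(-t)R(t)$. Under (G$_4$), the claim follows from Proposition 5.2(i) and (iii).

Under (G$_3$), the operators $E$ and $\dot E$ map $\mathcal H^0\to\mathcal H^{1/2}$ and $\mathcal H^{1/2}\to\mathcal H^1$. By duality, so does $E^\dagger$. Put $\widetilde E=\int_0^tG^\dagger R\,dt'$. Its derivative is $(I+E^\dagger)\dot E$, so $\widetilde E$ has the same mapping properties. Since $I+\mathcal E=(I+E)(I-\widetilde E)$, we get

$$
\mathcal E(0)=E(0),\qquad\dot{\mathcal E}=-\dot E\widetilde E-(E+E^\dagger+EE^\dagger)\dot E.
$$

Each term of $\dot{\mathcal E}$ gains half a derivative twice. This proves (5.8).

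**Step 2: normal traces.** By (5.8),

$$
(\mathcal G(t)-U(t))g=U(t)\mathcal E(0)g+\int_0^tU(t)\dot{\mathcal E}(t')g\,dt'.
$$

Apply (5.1) for each $t'$ and use Minkowski's inequality. This gives

$$
\|\mathcal N(\mathcal G-U)(\cdot)g\|_{L^2([0,T]\times\mathbb R^{d-1})}\lesssim\|g\|_{\mathcal H^0}.
$$

Thus (5.7) defines $\tilde f(t)\in\mathcal H^0$, and

$$
|\omega(\tilde f(t)-f(t),g)|\lesssim\|h\|\,\|g\|_{\mathcal H^0}.
$$

By duality, $\|\tilde f(t)-f(t)\|_{\mathcal H^1}\lesssim\|h\|$. In particular, $\|\tilde f(t)\|_{\mathcal H^0}\lesssim\|h\|$.

**Step 3: conclusion.** We have

$$
(\tilde u,\tilde v)-(u,u_t)=U(t)\big[\mathcal E(t)\tilde f(t)+\tilde f(t)-f(t)\big].
$$

The right side is bounded in $\mathcal H^1$ by $C\|h\|$. Its first component is an odd $H^1$ function, so it has zero trace. ∎

## 6. Optimality

### 6.1. The gain of one derivative

Let $d=2$, $T=4\pi+2$ and $r_0\ge1$. Choose a smooth speed $c=c(x_2)$, bounded below and with bounded derivatives, such that $c=\cosh x_2$ for $|x_2|\le r_0$. Along rays, $p_1$ and $H$ are constant and $\dot q_1=c^2p_1/H$. So the cone condition holds.

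Let $\mathcal B$ be the class of functions that, at each time in $[2,T]$, are the distributional limit on $\mathbb R^2_+$ of a common sequence of finite linear combinations of first-order beams. The rays must satisfy $\dot q_1>0$ and stay in $|x_2|<r_0$. The coefficients, frequencies and matrices $M(0)$ are arbitrary.

**Theorem 6.1.** *There are $h_\lambda\in C_c^\infty((0,T)\times\mathbb R)$, for $\lambda\to\infty$, with $\|h_\lambda\|_{H^s}\asymp\lambda^s\|h_\lambda\|_{L^2}$ for every real $s$, whose solutions satisfy*

$$
\inf_{\tilde u\in\mathcal B}\ \sup_{2\le t\le T}\|u_\lambda-\tilde u\|_{H^1(\mathbb R^2_+)}\gtrsim\|h_\lambda\|_{L^2}.
$$

*The data are microlocalized, up to $O(\lambda^{-\infty})$, at the normally incident covectors $|t-1|\le1/4$, $x_2=0$, $\zeta\in\mathbb R_+(-1,0)$.*

Let $\eta$ equal $1$ near these covectors and be supported in a small conic neighbourhood of them. The rays admitted by $\eta$ stay in the strip, because $c(q)\le|H/p_1|$ along a ray. So the parametrix of [BHR] and (4.1) with $N=1$ both belong to $\mathcal B$. The theorem shows that $L^2$ in (1.3) cannot be replaced by $H^{-s}$ for any $s>0$.

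*Proof.* **Step 1: beams are periodic.** In the strip, $c^{-2}dx^2$ is the metric of the unit sphere in Mercator coordinates, with longitude $x_1$. The rays under consideration are great circles. After time $2\pi$, each returns to its initial covector, translated by $2\pi e_1$.

These rays form an open set, so the linearized flow is $2\pi$-periodic. By (2.7), $M$ and $A^2$ are $2\pi$-periodic, and hence $A$ is $4\pi$-periodic. Thus every $\tilde u\in\mathcal B$ satisfies

$$
\tilde u(T,x+4\pi e_1)=\tilde u(2,x)\qquad(x_1>0). \tag{6.1}
$$

**Step 2: an exact solution.** Put $\varpi(k)=\sqrt{k(k+1)}$. The identity

$$
(\operatorname{sech}^k)''=k^2\operatorname{sech}^k-k(k+1)\operatorname{sech}^{k+2}
$$

shows that $e^{i(kx_1-\varpi(k)t)}\operatorname{sech}^kx_2$ solves the wave equation with speed $\cosh x_2$.

Choose $0\ne\rho\in C_c^\infty((-\frac14,\frac14))$, and $\theta\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. Set

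$$
v(t,x)=\int\hat\rho(k-\lambda)\,\theta(k/\lambda)\,e^{i(kx_1-\varpi(k)(t-1))}\operatorname{sech}^kx_2\;dk.
$$

The $n$-th $k$-derivative of $\theta(k/\lambda)e^{i(k-\varpi(k))(t-1)}\operatorname{sech}^kx_2$ is $O(\lambda^{-n}\operatorname{sech}^{\lambda/4}x_2)$. So $v$ is a semiclassical Fourier multiplier applied to $e^{i\lambda s}\rho(s)$, in the variable $s=x_1-t+1$. It follows that $v=O(\lambda^{-\infty})$ in all Sobolev norms outside the box $|s|,|x_2|\le1/3$.

Multiply $v$ by a cut-off equal to $1$ on that box and supported in $|s|,|x_2|<1/2$. Let $h_\lambda$ be the boundary value of the product. The product vanishes in $\mathbb R^2_+$ near $t=0$, and $P$ maps it to $O(\lambda^{-\infty})$. The energy estimate gives $u_\lambda=v+O(\lambda^{-\infty})$ on $[0,T]\times\mathbb R^2_+$.

We have $\|\operatorname{sech}^k\|^2\asymp k^{-1/2}$ and $\|\partial^n\operatorname{sech}^k\|\lesssim k^{n/2}\|\operatorname{sech}^k\|$. Together with the decay of $\hat\rho$, this gives the stated microlocalization and $\|h_\lambda\|_{H^s}\asymp\lambda^{s-1/4}$.

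**Step 3: the phase defect.** Since $\varpi(k)=k+\frac12-\frac1{8k}+O(k^{-2})$, we have

$$
k\,\big|e^{4\pi i(k-\varpi(k))}-1\big|\longrightarrow\pi/2.
$$

By Plancherel's theorem in $x_1$,

$$
\big\|\partial_1\big[v(T,\cdot+4\pi e_1)-v(2,\cdot)\big]\big\|_{L^2(\mathbb R^2)}\asymp\lambda^{-1/4}\asymp\|h_\lambda\|_{L^2}.
$$

This difference is concentrated near $x_1=1$, so the same estimate holds for $u_\lambda$ on $\mathbb R^2_+$. By (6.1), the corresponding difference for $\tilde u$ is zero. The triangle inequality gives the claim at one of the times $2$ and $T$. ∎

### 6.2. Constant coefficients require a cut-off

Let $c\equiv1$ and $d\ge2$. Take $0\ne\phi\in C_c^\infty(\mathbb R^d)$ and $y_0=(T/2,0)$, and put $h_\lambda(y)=\phi(\lambda(y-y_0))$.

**Proposition 6.2.** *Suppose that functions $\tilde u_\lambda$ on $[0,T]\times\mathbb R^d$ satisfy*

$$
\sup_t\big(\|\partial_t\tilde u_\lambda\|_{L^2(\mathbb R^d)}+\|P\tilde u_\lambda\|_{L^2(\mathbb R^d)}\big)\lesssim\|h_\lambda\|_{H^1}. \tag{6.2}
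$$

*Then, for large $\lambda$,*

$$
\sup_t\|\partial_t(u_\lambda-\tilde u_\lambda)\|_{L^2(\mathbb R^d_+)}\gtrsim\|h_\lambda\|_{H^1}.
$$

By the Bessel and residual bounds of [BHR, Section 3], condition (6.2) holds for every sum of well-spread beams with constant coefficients satisfying $\sum4^{2j}|a_\gamma|^2\lesssim\|h_\lambda\|_{H^1}^2$. Such sums therefore give no gain on uncut data.

*Proof.* Suppose that the conclusion fails along a sequence. Rescale by $(t,x)\mapsto(T/2+t/\lambda,\,x/\lambda)$. Then $u_\lambda$ becomes the fixed forward solution $u$ with boundary value $\phi$.

Since $\|h_\lambda\|_{H^1}\asymp\lambda^{1-d/2}$, the time derivatives of the rescaled $\tilde u_\lambda$ are bounded in $L^\infty_tL^2_x$, and their residuals are $O(1/\lambda)$ in that space. A subsequence of the time derivatives converges weakly-$*$ to some $v\in L^\infty(\mathbb R;L^2(\mathbb R^d))$. This limit satisfies $Pv=0$ on $\mathbb R^{1+d}$ and $v=\partial_tu$ for $x_1>0$.

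The Fourier transform of $v$ is supported in $|\tau|=|\xi|$. So, for $\rho\in C_c^\infty(0,\infty)$, the function $\int\rho(x_1)\,\partial_tu\,dx_1$ has Fourier support in $|\tau|\ge|\xi_*|$. Let $\rho$ tend to the Dirac mass at $0$. Since $\partial_tu\in L^\infty_tH^1(\mathbb R^d_+)$, the limit is $\partial_t\phi$.

The Fourier transform of $\partial_t\phi$ is entire and vanishes on an open set. Hence $\partial_t\phi=0$, which is impossible for a nonzero compactly supported $\phi$. ∎
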